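\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\mg}{m_{3/2}}
\newcommand{\Mt}{\widetilde M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Weak-scale gravitino dark matter with neutrino masses\\[3pt]
from R-parity violation: a lifetime bound\\[3pt] and its minimal evasion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When R-parity violation (RPV) at the weak scale generates the neutrino masses, gravitino dark matter has been found to be lighter than a few GeV, or 17 GeV in extreme cases. We determine when a limit of this kind is unavoidable and construct a model without one. An exact sum rule for the tree-level neutral fermion mass matrix bounds the product of the gravitino couplings to $W\ell$ and $Z\nu$ from below by a neutrino mass. In the RPV Next-to-Minimal Supersymmetric Standard Model (NMSSM) this gives, for $\mg>m_Z$, an upper bound on the lifetime that involves no other supersymmetric parameter: $1.8\times10^{21}$~s at $\mg=200$~GeV. With a scale-invariant superpotential, escaping the bound takes at least three singlets. We give a three-singlet model in which R-parity is part of an approximate $Z_6$ symmetry, broken by one parameter $\eps\simeq5\times10^{-7}$. The neutrino data are reproduced at tree level at order $\eps^2$, while every gravitino decay amplitude is ${\cal O}(\eps^3)$ to all loop orders. The width thus scales as $m_\nu^3$ instead of $m_\nu$. For a 200~GeV gravitino, power counting gives a lifetime near $10^{45}$~s, and the next-to-lightest superpartner decays in less than $10^{-12}$~s.
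\end{abstract}

\section{Introduction}

A gravitino that is the lightest supersymmetric particle (LSP) can make up the dark matter even if R-parity is broken, because its decays are Planck suppressed \cite{TY}. Breaking R-parity brings two benefits. The next-to-lightest superpartner (NLSP) disappears before nucleosynthesis \cite{BCHIY}, and the neutrinos acquire masses by mixing with the neutralinos. In the NMSSM with bilinear and trilinear RPV terms, two neutrinos become massive at tree level \cite{ABM}.

Jean-Louis and Moreau \cite{JM} asked whether that model can accommodate a gravitino of mass $\sim10^2$~GeV, the value suggested by supergravity. From sample points and scaling arguments they obtained a lifetime of order $10^{19}$~s, which indirect searches exclude. Later scans of related models reached similar conclusions. For bilinear RPV the limit is $\mg\lesssim1$--$10$~GeV \cite{RTVZ} (see also \cite{DGK}). For the three-singlet $\mu\nu$SSM \cite{LM} it is 4~GeV, relaxed to 17~GeV when the gaugino masses are large and nearly equal \cite{GV}. The last number is the most permissive that we know of. Scans cannot tell whether a cancellation or a symmetry removes the limit elsewhere in parameter space.

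This paper settles that question for the RPV NMSSM and for the $\mu\nu$SSM, with neutrino masses generated at tree level. There are two results.
\begin{itemize}
\item In the RPV NMSSM no cancellation can rescue a weak-scale gravitino. The inequality (\ref{main}) holds for three flavors, complex parameters and any singlet superpotential, and its constant is optimal. It leads to the lifetime bounds (\ref{heavy}), (\ref{had}) and (\ref{line}).
\item In the $\mu\nu$SSM a symmetry can rescue it. The model of Section~\ref{model} keeps both benefits of RPV, and its gravitino is a viable dark matter candidate at 200~GeV and above. The first result shows that its singlet content is minimal among scale-invariant models.
\end{itemize}

Several ingredients come from earlier work. Counting massless neutrinos through the alignment of vectors in lepton--Higgs space goes back to \cite{BGNN}. The two-body gravitino widths are those of \cite{two,DG}, and the three-body modes were studied in \cite{three,DGK}. The idea that a cascade can be prompt while a process needing all the couplings at once is rare is the collective RPV of Ruderman, Slatyer and Weiner \cite{RSW}, who used it to suppress baryon number violation. Spurion counting \cite{FN} has been applied to RPV in minimal flavor violation \cite{MFV}. Gravitino dark matter with RPV in the right-handed neutrino sector was considered in \cite{JMNZ,ES}. In particular, Endo and Shindou \cite{ES} obtain a heavy, long-lived gravitino from an amplitude linear in the neutrino Yukawa coupling, by placing the seesaw near $10^9$~GeV. To our knowledge the sum rule, the bounds derived from it and the $Z_6$ protection of the gravitino in a weak-scale seesaw are new.

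Section~\ref{frame} derives the sum rule and Section~\ref{grav} converts it into lifetime bounds. Section~\ref{model} presents the three-singlet model, and Section~\ref{concl} concludes.

\section{RPV models with singlets}\label{frame}

\subsection{Theoretical framework}

Let $L_\alpha=(H_d,L_i)$, $\alpha=0,\dots,3$, and let $S_1,\dots,S_n$ be gauge singlets. The kinetic terms are canonical and
\begin{equation}
W=f_\alpha(S)\,H_uL_\alpha+W_S(S)+\dots ,
\end{equation}
where $f_\alpha$ and $W_S$ are arbitrary. The dots stand for the quark and charged lepton Yukawa couplings and the usual trilinear RPV terms. In the vacuum, define
\begin{equation}
\mu_\alpha=f_\alpha,\qquad \lambda_{a\alpha}=\partial f_\alpha/\partial S_a,\qquad
r=\dim{\rm span}\{\mu,\lambda_1,\dots,\lambda_n\},
\end{equation}
the span being taken in $\mathbb C^4$. The model of \cite{ABM,JM} has $r=2$, with or without the extra terms of gauge mediation. A scale-invariant superpotential has $f_\alpha=\lambda_{a\alpha}S_a$, so $r\le n$. In particular $r\le3$ in the $\mu\nu$SSM. We assume $1\le r\le3$.

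The vacuum expectation values (vevs) are $v_u>0$ and ${\bf v}=(v_\alpha)$, with $v^2=v_u^2+|{\bf v}|^2=(174~{\rm GeV})^2$. We treat them as free, so nothing is assumed about the scalar soft terms. We use the basis $\mu_\alpha=(\mu,0,0,0)$, in which ${\bf v}=(v_d,v_i)$, and put
\begin{equation}
\xi^2=\sum_{i=1}^3|v_i|^2/v^2 .
\end{equation}
There are three light neutral fermions, with tree-level masses $m_1\le m_2\le m_3$. All others have mass at least $m_\chi\gg m_3$. As in \cite{JM}, RPV is small: $\xi\ll1$ and $\xi m_Z\ll m_\chi$. The neutrino mass that will control the gravitino width is
\begin{equation}
m_*\equiv m_{4-r}.
\end{equation}
For $r=2$, oscillation data \cite{nufit} give $m_*\simeq8.6$~meV in the normal ordering and $m_*\simeq49$~meV in the inverted one.

\subsection{Neutralino mass matrix}

With $\tilde Z=c_W\tilde W^0-s_W\tilde B$, the mass terms are
\begin{align}
-{\cal L}={}&\tfrac12M_1\tilde B\tilde B+\tfrac12M_2\tilde W^0\tilde W^0
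+\frac{m_Z}{v}\,\tilde Z\,(v_\alpha^*\nu_\alpha-v_u\tilde h_u^0)
-\mu_\alpha\nu_\alpha\tilde h^0_u\nonumber\\
&-\lambda_{a\alpha}\tilde s_a(v_u\nu_\alpha+v_\alpha\tilde h_u^0)
+\tfrac12m_{ab}\tilde s_a\tilde s_b+{\rm h.c.}\label{mass}
\end{align}
Call this complex symmetric matrix $\cal M$. It has an orthonormal basis $e_k$ with ${\cal M}e_k=m_ke_k^*$ and $m_k\ge0$. We write $U_{k\tilde Z}$, $U_{k\tilde B}$, etc.\ for the components of $e_k$.

Consider the space
\begin{equation}
{\cal N}=\{u\in\mathbb C^4:\ u_\alpha\mu_\alpha=0,\ \ u_\alpha\lambda_{a\alpha}=0\ \text{for all }a\},
\qquad\dim{\cal N}=4-r .
\end{equation}
Regard $u\in\cal N$ as a neutral fermion vector with only $\nu_\alpha$ components. Of all the terms in (\ref{mass}), only the zino term acts on it:
\begin{equation}
{\cal M}u=\frac{m_Z}{v}\,({\bf v}^\dagger u)\,\hat Z,\label{Mu}
\end{equation}
where $\hat Z$ is the unit vector along the zino.

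Suppose $m_*>0$, since otherwise the bounds below are trivial. The kernel of $\cal M$ then has dimension at most $3-r$. By (\ref{Mu}) it contains ${\cal N}\cap{\bf v}^\perp$, whose dimension is at least $3-r$. The two spaces therefore coincide, and $\bf v$ is not orthogonal to $\cal N$.

Take for $u$ the normalized orthogonal projection of $\bf v$ on $\cal N$, and let $\delta={\bf v}^\dagger u/v>0$. This $u$ is orthogonal to the kernel. It also has $u_0=0$, so $\delta\le\xi$. Multiplying (\ref{Mu}) by $e_k^T$ gives
\begin{equation}
m_k\,e_k^\dagger u=m_Z\,\delta\,U_{k\tilde Z}.
\end{equation}
The numbers $|e_k^\dagger u|^2$ add up to one over the massive states. We obtain the exact sum rule
\begin{equation}
\sum_{k:\,m_k\neq0}\frac{|U_{k\tilde Z}|^2}{m_k^2}=\frac1{m_Z^2\,\delta^2}.\label{sum}
\end{equation}

From now on, $|X|^2=\sum_{i=1}^3|X_i|^2$ denotes a sum over the three light states. These contribute at most $|U_{\tilde Z}|^2/m_*^2$ to (\ref{sum}). The heavy states contribute at most $1/m_\chi^2$, by unitarity. Hence
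\begin{equation}
\xi\,|U_{\tilde Z}|\ \ge\ \frac{m_*}{m_Z}\left(1-\frac{\xi^2m_Z^2}{m_\chi^2}\right)^{1/2}.\label{xiU}
\end{equation}
The last factor will be set to one.

\subsection{The lepton mixings}

\noindent{\bf Neutral leptons.} Let $z_i$ be the value of $(v_\alpha^*\nu_\alpha-v_u\tilde h_u^0)/v$ on the light state $e_i$. Up to relative corrections $m_i/|M_{1,2}|$, the gaugino rows of ${\cal M}e_i=m_ie_i^*$ read $M_1U_{i\tilde B}=s_Wm_Zz_i$ and $M_2U_{i\tilde W}=-c_Wm_Zz_i$. The zino and photino contents are thus
\begin{equation}
U_{i\tilde Z}=-\frac{m_Z}{\Mt}\,z_i,\qquad
U_{i\tilde\gamma}=-\frac{c_W}{s_W}\Big(1-\frac{\Mt}{M_2}\Big)U_{i\tilde Z},\qquad
\frac1{\Mt}\equiv\frac{s_W^2}{M_1}+\frac{c_W^2}{M_2}.\label{UZ}
\end{equation}
The photino content has its well-known zero at $M_1=M_2$.

\medskip\noindent{\bf Charged leptons.} Neglecting the charged lepton Yukawa couplings,
\begin{equation}
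-{\cal L}=\tilde W^+(M_2\tilde W^-+g\,v_\alpha^*\ell_\alpha)+\tilde h_u^+(g\,v_u\tilde W^-+\mu\,\ell_0)+{\rm h.c.}
\end{equation}
The three light states are those on which both brackets vanish. Let $w_i$ be the value of $v_\alpha^*\ell_\alpha/v$ on the $i$-th one. Its wino component is then $-gvw_i/M_2$, and its $\ell_0$ component is $g^2v_uvw_i/(M_2\mu)$. Its $\ell_j$ components form a matrix $V_{ij}$ that is unitary up to ${\cal O}(\xi^2)$. Inserting these in the definition of $w_i$ gives
\[
w_i\Big(1-\frac{g^2v_uv_d^*}{M_2\mu}\Big)=\frac{V_{ij}v_j^*}{v}.
\]
The product of the two chargino masses is $m_{C_1}m_{C_2}=|M_2\mu-g^2v_uv_d^*|$, and $g^2v_u|v_d|\le m_W^2$. Therefore
\begin{equation}
|w|=\rho\,\xi,\qquad \rho\equiv\frac{|M_2\mu|}{m_{C_1}m_{C_2}}\ \ge\ 1-\frac{m_W^2}{m_{C_1}m_{C_2}}.\label{rho}
\end{equation}

\medskip\noindent{\bf The product of the two mixings.} Equations (\ref{xiU}) and (\ref{rho}) combine into
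\begin{equation}
\boxed{\ |w|\;|U_{\tilde Z}|\ \ge\ \rho\,\frac{m_*}{m_Z}\ }\label{main}
\end{equation}
The charged and neutral mixings were taken to be comparable in \cite{JM}. This is not guaranteed, since the singlet parameters enter only the neutral one. Equation (\ref{main}) needs no such assumption: a tuning that suppresses one mixing forces the other to grow.

The constant in (\ref{main}) is optimal for $r=2$. Take one singlet with $\lambda_{10}\to0$ at fixed $\mu$, and choose $\lambda_{1i}v_i=0$. Then $\tilde s$ and $\lambda_{1i}\nu_i$ form a separate block of (\ref{mass}), which can supply $m_3$ and has no zino content. The gauginos supply $m_2$, one has $\delta=\xi$, and (\ref{main}) becomes an equality.

\section{Gravitino LSP}\label{grav}

\subsection{RPV gravitino decays}

The gravitino couples to a lepton and a gauge boson in two ways. The gaugino content of the lepton gives a dipole coupling. The vevs in the chiral supercurrent give a vector coupling, proportional to $z_i$ for the $Z$ and to $w_i$ for the $W$. Singlets add no further vertex of either kind. Define
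\begin{equation}
\Gamma_0=\frac{\mg^3}{32\pi M_{Pl}^2},\qquad x_V=\frac{m_V^2}{\mg^2},\qquad
t_W=\frac{\mg}{M_2},\qquad t_Z=\frac{\mg}{\Mt},
\end{equation}
with $M_{Pl}=2.4\times10^{18}$~GeV. All widths below are summed over flavors and charge conjugates. Decays into Higgs bosons can only shorten the lifetime, and we omit them.

\begin{itemize}
\item {\it Two-body decays.} The widths of \cite{TY,two}, collected in Eqs.~(2.4)--(2.8) of \cite{DG}, become in our variables
\begin{align}
\Gamma_{\gamma\nu}&=\Gamma_0\,|U_{\tilde\gamma}|^2,\nonumber\\
\Gamma_{Z\nu}&=\Gamma_0\,|z|^2(1-x_Z)^2H(x_Z,t_Z),\label{twobody}\\
\Gamma_{W\ell}&=2\Gamma_0\,|w|^2(1-x_W)^2H(x_W,t_W).\nonumber
\end{align}
Here $H=A-2B\,{\rm Re}\,t+C|t|^2$, with
\begin{equation}
A=\frac{1+10x+x^2}6,\qquad B=\frac{2x(2+x)}3,\qquad C=\frac{x(3+2x+x^2)}3 .
\end{equation}
The $W$ and $Z$ widths of \cite{JM} correspond to the term $C|t|^2$. The two couplings cannot cancel each other, because
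\[
AC-B^2=\tfrac1{18}\,x(1-x)^2(3+6x+x^2)>0\qquad(0<x<1).
\]
Completing the square in two ways gives $H\ge(AC-B^2)/C$ and $H\ge|t|^2(AC-B^2)/A$. Thus, for every complex $t$,
\begin{equation}
H\ge\frac{(1-x)^2}6,\qquad H\ge x|t|^2(1-x)^2\varphi(x),\qquad
\varphi(x)\equiv\frac{3+6x+x^2}{3(1+10x+x^2)} .\label{Hmin}
\end{equation}

\item {\it Decays into a lepton and a quark pair.} Let $\Gamma_W^h$ and $\Gamma_Z^h$ be the widths into $\ell q\bar q'$ and $\nu q\bar q$. We keep only $u,d,s,c$, treat them as massless, and neglect squark exchange against $W$ and $Z$ exchange. Higgs exchange and trilinear RPV couplings produce other quark chiralities and do not interfere. The vector and axial quark currents do not interfere either, once the quark directions are integrated over. Keeping only the axial current in $\Gamma_Z^h$ therefore gives a lower bound with no photon exchange in it.

The retained couplings correspond to partial boson widths $\gamma_W=m_W^3/(4\pi v^2)$ and $\gamma_Z=m_Z^3/(8\pi v^2)$. The quark current is conserved, so a virtual boson acts as a real one of mass $\sqrt s$, with weight
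\[
\frac{ds}{\pi}\,\frac{s\,\gamma_V/m_V}{D_V(s)},\qquad D_V=(s-m_V^2)^2+m_V^2\Gamma_V^2 .
\]
At fixed vector and dipole couplings, its emission rate is (\ref{twobody}) evaluated at $x=s/\mg^2$ and multiplied by $m_V^2/s$. This yields
\begin{equation}
\Gamma_W^h\ge\frac{\Gamma_0|w|^2}{2\pi^2v^2}\,I_W,\qquad
\Gamma_Z^h\ge\frac{\Gamma_0|z|^2}{8\pi^2v^2}\,I_Z,\label{threebody}
\end{equation}
where
\begin{equation}
I_V=\int_0^{\mg^2}\!ds\,\frac{m_V^4}{D_V(s)}\,(1-x)^2H(x,t_V).
\end{equation}
\end{itemize}

\subsection{Gravitino stability}

Line searches require $\tau_\gamma\equiv1/\Gamma_{\gamma\nu}\gtrsim10^{29}$~s in the mass range of interest \cite{Fermi}. For a wide range of two-body channels, the isotropic gamma-ray background gives lifetime limits of $(1$--$5)\times10^{28}$~s \cite{BH}. We have not computed the three-body spectra. We therefore adopt the weaker reference limit $\tau_h\equiv1/(\Gamma_W^h+\Gamma^h_Z)>10^{27}$~s.

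\subsubsection{Scenario I: on-shell $W$ and $Z$ bosons}

Let $\mg>m_Z$. Equation (\ref{UZ}) gives $x_Z|t_Z|^2|z|^2=|U_{\tilde Z}|^2$, so (\ref{Hmin}) implies
\[
\Gamma_{W\ell}\ge\tfrac13\Gamma_0(1-x_W)^4|w|^2,\qquad
\Gamma_{Z\nu}\ge\Gamma_0\,\varphi(x_Z)(1-x_Z)^4|U_{\tilde Z}|^2 .
\]
The sum of two widths is at least twice their geometric mean, to which (\ref{main}) applies. Both charginos are heavier than the gravitino, so $\rho\ge1-x_W$. We arrive at
\begin{equation}
\boxed{\ \frac1{\tau_{\tilde G}}\ \ge\ 2\sqrt{\frac{\varphi(x_Z)}3}\,(1-x_W)^3(1-x_Z)^2\,
\frac{m_*}{m_Z}\,\frac{\mg^3}{32\pi M_{Pl}^2}\ }\label{heavy}
\end{equation}
The only supersymmetric parameter left is $\mg$, and the right-hand side increases with it. For $m_*=8.6$~meV:
\begin{center}
\begin{tabular}{c|ccc}
$\mg$ & 100 GeV & 200 GeV & 1 TeV\\\hline
upper bound on $\tau_{\tilde G}$ & $6\times10^{24}$ s & $1.8\times10^{21}$ s & $4\times10^{18}$ s
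\end{tabular}
\end{center}
The exclusion found at sample points in \cite{JM} therefore holds throughout the RPV NMSSM. It also holds in every scale-invariant model with two singlets.

For $r=3$, Eq.~(\ref{heavy}) constrains the lightest neutrino instead. A 200~GeV gravitino with $\tau_{\tilde G}>10^{27}$~s requires $m_1<2\times10^{-8}$~eV at tree level.

\subsubsection{Scenario II: off-shell $W$ and $Z$ bosons}

For $s\le2m_W^2$ one has $m_V^4/D_V\ge1$, up to a $10^{-3}$ correction that we drop. The integrals of $(1-x)^2A$, $(1-x)^2B$ and $(1-x)^2C$ over $[0,1]$ are $1/5$, $2/15$ and $1/9$. For $\mg\le\sqrt2\,m_W$ it follows that
\begin{equation}
I_V\ge\frac{\mg^2}5\,J_V,\qquad J_V=1-\frac43{\rm Re}\,t_V+\frac59|t_V|^2\ \ge\ \frac15 .\label{J}
\end{equation}
Taking geometric means in (\ref{threebody}), and using (\ref{UZ}) and (\ref{main}), we find
\begin{align}
\frac1{\tau_h}&\ \ge\ \rho\sqrt{J_WJ_Z}\;\frac{m_*\,|\Mt|\,\mg^5}{320\pi^3M_{Pl}^2v^2m_Z^2},\label{had}\\
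\frac1{\sqrt{\tau_\gamma\tau_h}}&\ \ge\ \rho\,\Delta\sqrt{\frac{J_W}{10}}\;\frac{c_W}{s_W}\,
\frac{m_*\,\mg^4}{32\pi^2M_{Pl}^2\,v\,m_Z},\qquad \Delta\equiv\Big|1-\frac{\Mt}{M_2}\Big| .\label{line}
\end{align}
For $m_*=8.6$~meV these read
\begin{align*}
\tau_h&\le\frac{1.1\times10^{28}~{\rm s}}{\rho\sqrt{J_WJ_Z}}\;\frac{1~{\rm TeV}}{|\Mt|}\Big(\frac{10~{\rm GeV}}{\mg}\Big)^5,\\
\sqrt{\tau_\gamma\tau_h}&\le\frac{3.8\times10^{26}~{\rm s}}{\rho\,\Delta\sqrt{J_W}}\Big(\frac{10~{\rm GeV}}{\mg}\Big)^4 .
\end{align*}
The first bound survives at $M_1=M_2$, where the photon line disappears. The second covers small $|\Mt|$, where the first is weak.

As an application, suppose only that $|M_2|$ and the chargino masses exceed 200~GeV, so that $\rho>0.83$. Take $\mg=25$~GeV, for which $J_W>0.84$.
\begin{itemize}
\item If $|\Mt|\ge0.9|M_2|$, then $J_Z>0.82$ and (\ref{had}) gives $\tau_h<10^{27}$~s.
\item Otherwise $\Delta>0.1$, and (\ref{line}) gives $\sqrt{\tau_\gamma\tau_h}<1.4\times10^{26}$~s, whereas the limits require $10^{28}$~s.
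\end{itemize}
Larger masses fare worse. Up to $\sqrt2\,m_W$ this is because $t^2(1-4t/3+5t^2/9)$ increases with $t>0$. Beyond it, (\ref{Hmin}) restricted to $s\le2m_W^2$ gives $I_V\ge m_W^2/15$, which exceeds the value just used.

Thus $\mg\lesssim25$~GeV for $r=2$, whatever the bino mass, the phases, $\tan\beta$ and the singlet sector. This is numerically weaker than the limits from scans, but it covers all values of those parameters. A reference limit of $10^{28}$~s would lower it to 16~GeV.

\section{A three-singlet model}\label{model}

\subsection{Theoretical framework}

Section~\ref{grav} shows what a scale-invariant model with a weak-scale gravitino needs: at least three singlets and, if there are exactly three, an almost massless neutrino. Setting $\xi=0$ by hand would not suffice, since the Higgs channels would remain and loops would regenerate the others. We now remove all of them with a symmetry.

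Call the singlets $S,N_+,N_-$. All three superfields are even under R-parity, as $S$ is in \cite{JM}. The usual discrete symmetry of the NMSSM keeps the superpotential cubic. Let a further $Z_3$ act by $N_\pm\to e^{\pm2\pi i/3}N_\pm$. Its generator times R-parity generates a group $Z_6$ and has eigenvalues $e^{i\pi q/3}$:
\begin{center}
\begin{tabular}{l|c}
particles & $q$ (mod 6)\\\hline
Standard Model particles, NMSSM Higgs bosons & 0\\
fermions of $N_\pm$, denoted $N$ & $\mp1$\\
scalars of $N_\pm$, denoted $\tilde N$ & $\pm2$\\
gravitino, NMSSM superpartners & 3
\end{tabular}
\end{center}

We assume that $Z_6$ is broken only by a small spurion $\eps$ of unit charge. That is, the couplings are power series in $\eps$ and $\eps^*$, and the Lagrangian is invariant if $\eps$ is rotated along with the fields. Through first order in $\eps$, the general superpotential is
\begin{align}
W={}&W_{\rm Yuk}+\lambda SH_uH_d+\frac\kappa3S^3+\eta\,SN_+N_-+\frac{\kappa_+}3N_+^3+\frac{\kappa_-}3N_-^3\nonumber\\
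&+(y_i^+N_++y_i^-N_-)\,H_uL_i,\qquad\qquad y^+\propto\eps,\quad y^-\propto\eps^* .\label{W6}
\end{align}
The soft terms follow the same rule. Operators such as $N_\pm H_uH_d$ are allowed at order $\eps^2$. The operators $SH_uL_i$, $LLE^c$, $LQD^c$ and $U^cD^cD^c$ are allowed at order $\eps^3$. This pattern is stable under renormalization, because it follows from a symmetry.

The couplings $y^\pm$ are the analogues of the RPV couplings $\lambda_i$ of \cite{JM}. R-parity cannot be restored by declaring $N_\pm$ odd, because of the terms $N_\pm^3$. The breaking is collective in the sense of \cite{RSW}.

Equation (\ref{W6}) is a special case of the $\mu\nu$SSM superpotential. It includes the common choice of three singlets with universal couplings: substitute $S_a=(S+\omega^aN_++\omega^{-a}N_-)/\sqrt3$, with $\omega=e^{2\pi i/3}$, and require the neutrino Yukawa couplings to obey $\sum_aY_{ia}=0$. The diagonal Yukawa matrices scanned in \cite{GV} cannot meet this condition.

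\subsection{Vacuum and neutrino masses}

At $\eps=0$ the potential has no term linear in $\tilde N_\pm$, and at $\tilde N_\pm=0$ it is the NMSSM potential $V_0$. Every NMSSM vacuum is therefore a stationary point, with the same tree-level Higgs sector. The two new fermions form a Dirac particle of mass $M_N=\eta\langle S\rangle$, which we take positive. With a common soft mass $m_N$ and a soft term $\eta A_\eta S\tilde N_+\tilde N_-$, the new scalars have
\begin{equation}
m_{\tilde N}^2=M_N^2+m_N^2\pm\big|\eta\,\langle(\partial W/\partial S)^*+A_\eta S\rangle\big| .\label{mN}
\end{equation}
Since $\eta$, $m_N^2$ and $A_\eta$ are free, any stable NMSSM vacuum extends to a $Z_6$-symmetric local minimum with freely chosen $M_N$ and $m_{\tilde N}$.

For large $m_N^2$ no deeper minimum appears in the Higgs and singlet directions. To see this, take $\lambda,\kappa,\eta,\kappa_\pm>0$. The quartic potential then vanishes only at the origin. Indeed, for $S\ne0$ the $F$-terms can vanish only if $\eta^3+\kappa\kappa_+\kappa_-=0$. For $S=0$ they force $\tilde N_\pm=0$ and, with the $D$-terms, $H_{u,d}=0$. So the region where $V\le\min V_0$ lies in a ball independent of $m_N^2\ge0$. On that ball $V-V_0\ge(m_N^2-c)(|\tilde N_+|^2+|\tilde N_-|^2)$ for some constant $c$, and $m_N^2>c$ suffices.

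Now switch on $y^\pm$ and their soft terms. The potential still has no term linear in $\tilde\nu_i$ or $\tilde N_\pm$, so these vevs remain zero. The fermions $(\nu_i,N_\pm)$ form a separate block of (\ref{mass}), and
\begin{equation}
(m_\nu)_{ij}=-\frac{v_u^2}{M_N}\,(y_i^+y_j^-+y_i^-y_j^+).\label{mnu}
\end{equation}
The higher-order couplings change this only at ${\cal O}(\eps^4)$. Equation (\ref{mnu}) is the minimal seesaw structure of \cite{GHHH}, and it has one massless neutrino, as Section~\ref{grav} demands.

Any neutrino mass matrix of rank two can be written as $m_au_au_a^T+m_bu_bu_b^T$, where $u_a$ and $u_b$ are columns of the conjugated mixing matrix. It is reproduced by
\begin{equation}
y^\pm=\frac i{v_u}\sqrt{\frac{M_N}2}\,\big(\sqrt{m_a}\,u_a\pm i\sqrt{m_b}\,u_b\big).\label{y}
\end{equation}
Both mass splittings, all angles and all phases can thus be fitted, in either ordering. We normalize the spurion by
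\begin{equation}
|\eps|^2=|y^\pm|^2=\frac{M_N(m_a+m_b)}{2v_u^2}.\label{eps}
\end{equation}
For $M_N=250$~GeV, $v_u\simeq v$ and $m_a+m_b=0.059$~eV, this gives $|\eps|\simeq5\times10^{-7}$.

\subsection{Gravitino stability}

Assume that the gravitino is lighter than every other particle with $q\ne0$. With the couplings (\ref{W6}), the block structure just found gives $z_i=w_i=U_{i\tilde\gamma}=0$. The light leptons couple to the gravitino only together with sleptons or $\tilde N$, which are too heavy and do not mix with the Higgs bosons. All six two-body widths considered in \cite{JM} therefore vanish at tree level.

The symmetry gives a stronger statement: {\it every gravitino decay amplitude is ${\cal O}(\eps^3)$, for any final state, at any loop order, and with all allowed couplings present.}

The proof is short. At $\eps=0$ the vacuum is $Z_6$ invariant and all physical scalars are massive. It therefore continues to a unique nearby vacuum (up to gauge transformations), whose vevs are power series in $\eps$ and $\eps^*$. A $Z_6$ rotation of the fields maps the theory and its vacuum at $\eps$ onto those at $e^{i\pi/3}\eps$. Every open final state consists of $q=0$ particles, while the gravitino has $q=3$. Using flavor states for the neutrinos, with their masses as insertions, each amplitude thus obeys
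\begin{equation}
{\cal A}(e^{i\pi/3}\eps)=-{\cal A}(\eps).
\end{equation}
Intermediate states containing $q\neq0$ particles lie above the available energy, so no resonance spoils the expansion in $\eps$. A term $\eps^p\eps^{*p'}$ can appear only if $p-p'\equiv3\pmod6$, which requires $p+p'\ge3$. This proves the statement.

Third order does occur. An example is $\tilde G\to\nu\tilde N^*\to\nu\nu\nu$, with one vertex $\kappa_\pm$ and three $\nu$--$N$ mixings. By (\ref{eps}), the total width can be written as
\begin{equation}
\boxed{\ \frac1{\tau_{\tilde G}}=K^2|\eps|^6\,\Gamma_0
=K^2\left[\frac{M_N(m_a+m_b)}{2v_u^2}\right]^3\frac{\mg^3}{32\pi M_{Pl}^2}\ }\label{cubic}
\end{equation}
where $K$ stays finite as $\eps\to0$. The width is cubic in the neutrino mass, whereas (\ref{heavy}) is linear. Numerically,
\begin{equation}
\tau_{\tilde G}\simeq\frac{3\times10^{45}~{\rm s}}{K^2}
\Big(\frac{200~{\rm GeV}}{\mg}\Big)^3\Big(\frac{250~{\rm GeV}}{M_N}\Big)^3 .\label{tau}
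\end{equation}

The factor $K$ depends on the free coefficients of the $\eps^2$ and $\eps^3$ operators, and we have not evaluated it. It is built from couplings of order one, loop factors and ratios of weak-scale and TeV-scale masses. Setting $K\sim1$ in (\ref{tau}) is thus a power-counting estimate. Viability does not depend on its accuracy: the lifetime exceeds $10^{30}$~s for any $K<5\times10^7$.

\subsection{Decays of the other superpartners}

A heavier superpartner can shed its charge in on-shell steps, which the gravitino cannot do. Take any NMSSM point whose lightest superpartner is a neutralino $\tilde\chi_1^0$ heavier than 850~GeV, with a nonzero singlino component. Using (\ref{mN}), choose
\begin{equation}
\mg=200~{\rm GeV},\qquad M_N=250~{\rm GeV},\qquad m_{\tilde N}=600~{\rm GeV}.
\end{equation}
The cascade is then
\begin{equation}
\tilde\chi^0_1\to N\tilde N,\qquad\tilde N\to NN,\qquad N\to\ell W,\ \nu Z,\ \nu h,
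\end{equation}
where $N$ and $\tilde N$ stand for particles or antiparticles. The first two steps conserve $Z_6$. They are two-body decays through $\eta$ and $\kappa_\pm$, with no factor of $\eps$.

The last step is the decay of the NLSP $N$, through its mixings $v_uy_i^\pm/M_N$ with the neutrinos. By (\ref{y}), their squared moduli add up to $(m_a+m_b)/M_N$. The standard width of a heavy neutral lepton then gives
\begin{equation}
\Gamma(N\to\ell^\pm W^\mp)=\frac{(m_a+m_b)M_N^2}{32\pi v^2}
\Big(1-\frac{m_W^2}{M_N^2}\Big)^2\Big(1+\frac{2m_W^2}{M_N^2}\Big)\simeq1.2\times10^{-12}~{\rm GeV}.
\end{equation}
Hence $\tau_N<6\times10^{-13}$~s, and the cascade ends long before nucleosynthesis.

The terms $N_\pm^3$ are essential here. Without them, (\ref{W6}) conserves an R-parity under which $N_\pm$ are odd, as in the NMSSM with right-handed neutrinos \cite{KO}. The lightest odd state above the gravitino could then decay only gravitationally. For a mass $m\le1$~TeV its lifetime would be at least of order $48\pi M_{Pl}^2\mg^2/m^5\gtrsim10^4$~s, which is the usual nucleosynthesis problem.

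\section{Discussion and conclusions}\label{concl}

For $r\le3$, the sum rule (\ref{sum}) ties the gravitino width to the neutrino mass $m_{4-r}$. In the RPV NMSSM this mass is measured, and the negative conclusion of \cite{JM} becomes a bound valid over the whole parameter space. Above $m_Z$ the bound depends only on $\mg$. Below $m_Z$ it remains effective when the photon line is tuned away.

With three singlets the relevant mass is the lightest one, which may vanish. An approximate $Z_6$ then postpones gravitino decay to third order in the couplings that generate the neutrino masses. At $\mg=200$~GeV the estimated lifetime rises from the $10^{19}$~s of \cite{JM} to about $10^{45}$~s, with no tuned cancellation and with a short-lived NLSP. The 17~GeV limit of \cite{GV} is therefore a property of the region scanned there and does not extend to the whole $\mu\nu$SSM.

These results have limitations. The bounds of Section~\ref{grav} concern tree-level masses and decays, so if loops supply a neutrino mass, $m_*$ must be read as the tree-level eigenvalue. The value 25~GeV also relies on the stated reference limit for $\tau_h$. In Section~\ref{model} the $\eps^3$ selection rule holds to all orders, but the coefficient $K$ is only estimated. The gravitino abundance is left to be set by the reheating temperature, and we have studied neither baryogenesis nor the collider limits on the cascade.

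The scenario can be tested. Establishing a lightest neutrino mass at the meV level would exclude weak-scale gravitino dark matter in every model with $r\le3$ and tree-level neutrino masses. At colliders, each neutralino of the $Z_6$ model decays into three heavy neutral leptons, whose flavor branching ratios are related to the neutrino mixing matrix through (\ref{mnu}).

\end{document}
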